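\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbb A}
\newcommand{\con}{\mathfrak c}
\newcommand{\pe}{\mathfrak p}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\baselineskip=17pt

\title[The three space problem for $C(K)$-spaces]{The three space problem for $C(K)$-spaces:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonmetrizable Eberlein compactum $K$ we define a twisted sum $X$ of $c_0$ and $C(K)$ which is not isomorphic to a complemented subspace of any space $C(L)$. The proof is elementary and needs no additional set-theoretic axioms. It yields, in particular, the theorem that Plebanek and Salguero Alarc\'on obtained for $K$ of weight $\con$ under $\pe=\con$.
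\end{abstract}

\maketitle

\section{Introduction}

Terminology and notation are collected in Section \ref{prel}. This note concerns the following question, raised by Castillo and studied in \cite{PS1}.

\begin{problem}\label{problem}
Let $\aleph$ be an uncountable cardinal. Does the existence of an exact sequence
\[0\longrightarrow c_0\longrightarrow X\longrightarrow c_0(\aleph)\longrightarrow 0\]
force $X$ to be isomorphic to a space of continuous functions on a compactum?
\end{problem}

Plebanek and Salguero Alarc\'on \cite[Theorem 4.2]{PS1} proved that, if $\pe=\con$, then for each Eberlein compactum $K$ of weight $\con$ some nontrivial twisted sum of $c_0$ and $C(K)$ fails to be a $\cC$-space. They build an almost disjoint family by an induction of length $\con$, which deals one by one with all the sequences of functionals that could come from an isomorphism. Their method was carried over to other compacta in \cite{CS}. In \cite{PS2} they constructed, in ZFC, a complemented subspace of a $\cC$-space which is not a $\cC$-space, and used it to improve their result on twisted sums. That construction is again an induction of length $\con$, supported by a counting argument going back to Haydon.

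We show that no such diagonalization is needed. Any almost disjoint family of size $\omega_1$ will do, and one gets a stronger conclusion from a weaker hypothesis: in ZFC, \emph{every nonmetrizable Eberlein compactum $K$ admits a twisted sum of $c_0$ and $C(K)$ which is not isomorphic even to a complemented subspace of a $\cC$-space} (Theorem \ref{main}). The proof uses the Amir--Lindenstrauss representation of Eberlein compacta, as does \cite{PS1}, and otherwise only basic functional analysis and measure theory.

The underlying idea is due to Benyamini \cite{Be}. In the formulation of \cite[Proposition 3.3]{CMS}, he showed that the pull-back of $0\to c_0\to\ell_\infty\to\ell_\infty/c_0\to0$ along $1/k$ times the identity is not better than $k$-complemented in any $C(L)$. It was suggested in \cite{PS1} that this phenomenon is tied to the structure of $\beta\omega\setminus\omega$. We insert the same factors $1/k$ into the sequence defined by an almost disjoint family (cf.\ \cite[Example 2]{JL}), and verify the result by truncating functions at the level $1/k$. Two further ingredients are borrowed. The measures in Lemma \ref{system} are chosen essentially as in \cite[Lemma 4.1]{PS1}, and playing countably many functionals against uncountably many almost disjoint sets is the device of Whitley's proof \cite{Wh} that $c_0$ is not complemented in $\ell_\infty$.

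\section{Preliminaries}\label{prel}

\subsection{Twisted sums}
All Banach spaces are real, and operators are linear and bounded. A \emph{twisted sum} of $c_0$ and $Y$ is a Banach space $X$ together with an exact sequence $0\to c_0\to X\to Y\to0$. It is \emph{trivial} if the image of $c_0$ is complemented in $X$; in that case $X$ is isomorphic to $c_0\oplus Y$.

Let $Q:\ell_\infty\to\ell_\infty/c_0$ be the quotient map, so that $\|Qu\|=\limsup_n|u(n)|$. An operator $S:Y\to\ell_\infty/c_0$ determines the \emph{pull-back} space
\begin{equation}\label{pb}
X_S=\{(u,y)\in\ell_\infty\oplus Y: Qu=Sy\},\qquad \|(u,y)\|=\max(\|u\|,\|y\|).
\end{equation}
This is a closed subspace of $\ell_\infty\oplus Y$. The map $(u,y)\mapsto y$ sends it onto $Y$ and has kernel $c_0\times\{0\}$, so $X_S$ is a twisted sum of $c_0$ and $Y$.

\subsection{$\cC$-spaces}
The letters $K$ and $L$ denote compact Hausdorff spaces. A \emph{$\cC$-space} is a Banach space isomorphic to some $C(L)$. We identify $C(L)^*$ with the space $M(L)$ of finite signed Radon measures on $L$. If $X$ is isomorphic to a complemented subspace of $C(L)$, then there are operators $J:X\to C(L)$ and $P:C(L)\to X$ such that $PJ$ is the identity on $X$ and, after rescaling, $\|J\|\le1$.

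Recall that $(a_\gamma)_{\gamma\in\Gamma}\in c_0(\Gamma)$ means that $\{\gamma:|a_\gamma|\ge\eps\}$ is finite for every $\eps>0$. The support $\{\gamma: a_\gamma\neq0\}$ of such a family is countable. We use Lebesgue's theorem in the following form.

\begin{lemma}\label{leb}
Let $(h_\gamma)_{\gamma\in\Gamma}$ be a bounded family in $C(L)$ such that $(h_\gamma(t))_\gamma\in c_0(\Gamma)$ for every $t\in L$. Then $(\nu(h_\gamma))_\gamma\in c_0(\Gamma)$ for every $\nu\in M(L)$.
\end{lemma}

\begin{proof}
For any sequence of distinct indices $\gamma_n$ we have $h_{\gamma_n}\to0$ pointwise, so $\nu(h_{\gamma_n})\to0$ by dominated convergence.
\end{proof}

\subsection{Almost disjoint families}\label{adf}
Let $|\Gamma|=\omega_1$ and let $(A_\gamma)_{\gamma\in\Gamma}$ be infinite subsets of $\omega$ with pairwise finite intersections. For instance, identify $\omega$ with the dyadic tree and take $\omega_1$ of its branches. For finitely supported $a\in c_0(\Gamma)$ we have
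\[\limsup_n\Big|\sum_\gamma a_\gamma\chi_{A_\gamma}(n)\Big|=\max_\gamma|a_\gamma|.\]
Hence there is a linear isometric embedding $R:c_0(\Gamma)\to\ell_\infty/c_0$ which sends each unit vector $e_\gamma$ to $Q\chi_{A_\gamma}$.

\subsection{Eberlein compacta}
A compact space is \emph{Eberlein} if it is homeomorphic to a weakly compact subset of a Banach space. By the theorem of Amir and Lindenstrauss \cite{AL}, every Eberlein compactum is homeomorphic to a weakly compact subset of $c_0(I)$ for some set $I$. Such a subset is norm bounded, and its topology is that of coordinatewise convergence.

\section{The construction --- A biorthogonal system}

The following lemma contains all that we need to know about $K$.

\begin{lemma}\label{system}
Let $K$ be a nonmetrizable Eberlein compactum. There are a set $\Gamma$ of size $\omega_1$, a bounded family $(f_\gamma)_{\gamma\in\Gamma}$ in $C(K)$ and a family $(\sigma_\gamma)_{\gamma\in\Gamma}$ in the unit ball of $M(K)$ such that
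\begin{enumerate}[(i)]
\item $\sigma_\gamma(f_\gamma)=1$, and $\sigma_\beta(f_\gamma)=0$ for $\beta\neq\gamma$;
\item $(\mu(f_\gamma))_\gamma\in c_0(\Gamma)$ for every $\mu\in M(K)$;
\item $(\sigma_\gamma(f))_\gamma\in c_0(\Gamma)$ for every $f\in C(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $K$ as a weakly compact subset of $c_0(I)$. Take a maximal family $\{(s_\gamma,t_\gamma):\gamma\in\Gamma\}$ of pairs of distinct points of $K$ such that the sets $D_\gamma=\supp(s_\gamma-t_\gamma)$ are pairwise disjoint. By maximality, the coordinates in $D=\bigcup_\gamma D_\gamma$ separate the points of $K$, so $K$ embeds into $\mathbb R^D$. Since $K$ is not metrizable and each $D_\gamma$ is countable, $\Gamma$ is uncountable.

Pick $i_\gamma\in D_\gamma$ and put $d_\gamma=s_\gamma(i_\gamma)-t_\gamma(i_\gamma)\neq0$. Passing to a subfamily, we may assume that $|\Gamma|=\omega_1$ and $\inf_\gamma|d_\gamma|>0$. Define
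\[\sigma_\gamma=\tfrac12(\delta_{s_\gamma}-\delta_{t_\gamma}),\qquad f_\gamma(x)=2x(i_\gamma)/d_\gamma\quad(x\in K).\]
The family $(f_\gamma)_\gamma$ is bounded, and (i) holds because $i_\gamma\notin D_\beta$ for $\beta\neq\gamma$. The coordinates $i_\gamma$ are distinct, so $(f_\gamma(x))_\gamma\in c_0(\Gamma)$ for every $x\in K$, and Lemma \ref{leb} gives (ii).

To check (iii), fix $f\in C(K)$ and $\eps>0$. As $f$ is uniformly continuous on the compact set $K\sub\mathbb R^I$, there is a finite $E\sub I$ such that $|f(s)-f(t)|<\eps$ whenever $s,t\in K$ agree on $E$. Thus $|\sigma_\gamma(f)|<\eps$ unless $D_\gamma$ meets $E$, and this happens for at most $|E|$ indices $\gamma$.
\end{proof}

\section{The construction --- The twisted sum}

Fix a nonmetrizable Eberlein compactum $K$. Let $\Gamma$, $f_\gamma$, $\sigma_\gamma$ be as in Lemma \ref{system}, and let $A_\gamma$ and $R$ be as in \ref{adf}. Split $\Gamma$ into uncountable sets $\Gamma_1,\Gamma_2,\ldots$ and put $w_\gamma=1/k$ for $\gamma\in\Gamma_k$. By Lemma \ref{system}(iii), the formula
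\[Sf=R\big((w_\gamma\sigma_\gamma(f))_{\gamma\in\Gamma}\big)\]
defines an operator $S:C(K)\to\ell_\infty/c_0$. Our space is the pull-back $X=X_S$ given by \eqref{pb}.

Since $R$ is injective and $Q(w_\gamma\chi_{A_\gamma})=R(w_\gamma e_\gamma)$, a pair $(w_\gamma\chi_{A_\gamma},f)$ lies in $X$ if and only if $(\sigma_\beta(f))_\beta=e_\gamma$. Two things follow, the first by Lemma \ref{system}(i) and the second because $\|\sigma_\gamma\|\le1$:
\begin{enumerate}[(a)]
\item the vectors $x_\gamma=(w_\gamma\chi_{A_\gamma},f_\gamma)$ form a bounded family in $X$;
\item every element of $X$ with first coordinate $w_\gamma\chi_{A_\gamma}$ has norm at least $1$.
\end{enumerate}

\begin{theorem}\label{main}
For every nonmetrizable Eberlein compactum $K$, in particular for every Eberlein compactum of weight $\con$, there is a nontrivial twisted sum
\[0\longrightarrow c_0\longrightarrow X\longrightarrow C(K)\longrightarrow0\]
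such that $X$ is not isomorphic to a complemented subspace of any $C(L)$. In particular, $X$ is not a $\cC$-space.
\end{theorem}

\begin{proof}
Take $X$ as above. Suppose that $J:X\to C(L)$ and $P:C(L)\to X$ are operators such that $PJ$ is the identity and $\|J\|\le1$. Fix an integer $k>\|P\|$.

Write $P_1g\in\ell_\infty$ for the first coordinate of $Pg$. The functionals $g\mapsto(P_1g)(n)$ are given by measures $\nu_n\in M(L)$ of norm at most $\|P\|$. For the finite measure $\nu=\sum_n2^{-n}|\nu_n|$ and any $g,g'\in C(L)$ we then have
\begin{equation}\label{ae}
g=g'\ \ \nu\text{-almost everywhere}\quad\Longrightarrow\quad P_1g=P_1g'.
\end{equation}

For $\gamma\in\Gamma_k$ put $g_\gamma=Jx_\gamma$ and truncate this function at the level $1/k$:
\[g'_\gamma=\max\big(-1/k,\min(g_\gamma,1/k)\big),\qquad h_\gamma=|g_\gamma-g'_\gamma|=\big(|g_\gamma|-1/k\big)^+.\]
By (a), the family $(h_\gamma)_{\gamma\in\Gamma_k}$ is bounded in $C(L)$.

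Fix $t\in L$. By the Hahn--Banach theorem, the functional $x\mapsto(Jx)(t)$ extends from $X$ to a functional of norm at most $1$ on $\ell_\infty\oplus C(K)$. The extension has the form $(u,f)\mapsto\varphi(u)+\mu(f)$, where $\varphi\in\ell_\infty^*$, $\|\varphi\|\le1$ and $\mu\in M(K)$. For every $\gamma\in\Gamma_k$ we get
\[|g_\gamma(t)|=\big|\tfrac1k\varphi(\chi_{A_\gamma})+\mu(f_\gamma)\big|\le\tfrac1k+|\mu(f_\gamma)|,\]
and so $0\le h_\gamma(t)\le|\mu(f_\gamma)|$. By Lemma \ref{system}(ii), $(h_\gamma(t))_\gamma\in c_0(\Gamma_k)$.

As $t$ was arbitrary, Lemma \ref{leb} shows that $(\nu(h_\gamma))_\gamma\in c_0(\Gamma_k)$. The set $\Gamma_k$ is uncountable, so $\nu(h_\gamma)=0$ for some $\gamma\in\Gamma_k$; that is, $g'_\gamma=g_\gamma$ $\nu$-almost everywhere. By \eqref{ae}, $Pg'_\gamma$ has the same first coordinate as $Pg_\gamma=x_\gamma$, namely $w_\gamma\chi_{A_\gamma}$. Now (b) gives
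\[1\le\|Pg'_\gamma\|\le\|P\|/k<1,\]
a contradiction.

Finally, $c_0\oplus C(K)$ is a $\cC$-space while $X$ is not, so the twisted sum is nontrivial.
\end{proof}

\section{Consequences for twisted sums of $C(K)$-spaces}

Theorem \ref{main} covers all the Eberlein compacta for which its conclusion can hold.

\begin{corollary}
An Eberlein compactum $K$ is metrizable if and only if every twisted sum of $c_0$ and $C(K)$ is a $\cC$-space.
\end{corollary}

\begin{proof}
If $K$ is metrizable, then any such twisted sum is separable. It is therefore trivial by Sobczyk's theorem \cite{So}, which says that a copy of $c_0$ in a separable Banach space is complemented. The converse is Theorem \ref{main}.
\end{proof}

For uncountable $\aleph$, the space $c_0(\aleph)$ is isomorphic to $C(\bA(\aleph))$, where $\bA(\aleph)=\{e_\alpha:\alpha<\aleph\}\cup\{0\}\sub c_0(\aleph)$ is a nonmetrizable Eberlein compactum. So Problem \ref{problem} has a negative answer in all cases.

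\begin{corollary}\label{aleph}
For every uncountable $\aleph$ there is a twisted sum of $c_0$ and $c_0(\aleph)$ which is not isomorphic to a complemented subspace of a $\cC$-space.
\end{corollary}

At the end of \cite{PS1} it is asked whether, for $\aleph<\con$, the axiom {\sf MA}($\aleph$) makes every twisted sum of $c_0$ and $c_0(\aleph)$ a $\cC$-space. Corollary \ref{aleph} shows that it does not, for any uncountable $\aleph$. On the other hand, under {\sf MA}($\aleph$) every such twisted sum is a quotient of a $\cC$-space \cite[Proposition 4.2]{CCMPS}. Thus `complemented subspace' cannot be replaced by `quotient' in Theorem \ref{main} without leaving ZFC.

\end{document}
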